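\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\wt}{\operatorname{wt}}

\title{A Short Proof that Push is Fast on Sparse Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meier and Peter showed that on a sparse random multigraph with prescribed degrees, all at least $\delta\ge3$, the push protocol reaches all but $\eps n$ vertices within $(1+o(1))\ln n/\ln(2-2/\delta)$ rounds, and that $O(\log n)$ rounds reach every vertex if the degrees are bounded. We give a short proof that derives both statements from one estimate. It rests on a count: as long as the edges used so far almost form a tree, only about a $2/\delta$-fraction of the pushes can be expected to use one of them again.

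The proof needs no bound on the maximum degree for the first statement. For the second, we show that the error probability $o(1/n)$ stated originally is correct exactly when the multigraph is disconnected with probability $o(1/n)$.
\end{abstract}

\section{Introduction}

The \emph{push} protocol spreads a rumor over a graph with $n$ vertices in synchronous rounds. At the start a single vertex $v_0$ is informed. In every round, each informed vertex sends the rumor along a uniformly random incident edge.

Frieze and Grimmett \cite{FG} found that on the complete graph the protocol finishes whp (with probability $1-o(1)$) after $(1+o(1))(\log_2n+\ln n)$ rounds. The same holds on binomial random graphs of average degree $\omega(\ln n)$, by work of Fountoulakis, Huber and Panagiotou \cite{FHP}. Feige, Peleg, Raghavan and Upfal \cite{FPRU} bounded the running time on any graph in terms of its diameter and maximum degree. Fountoulakis and Panagiotou \cite{FP} determined it asymptotically on random $d$-regular graphs, where the informed set initially grows by a factor of about $2(1-1/d)$ per round.

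Uneven degrees change the picture. If they follow a power law with exponent $\beta$, then a vertex adjacent only to hubs may wait polynomially long, so it is natural to ask only that most vertices be informed. Fountoulakis, Panagiotou and Sauerwald \cite{FPS} studied this question for the push-pull protocol on Chung--Lu graphs, and found a doubly logarithmic time for $2<\beta<3$ and a logarithmic lower bound for $\beta>3$. Meier and Peter \cite{MP} proved a logarithmic upper bound for push alone, with an explicit constant, on a broad class of sparse degree sequences. Their theorem is the subject of this note.

\subsection{Our Contribution}

For a multigraph $M$, we write $T(M)$ for the number of rounds that push takes to inform every vertex, and $T_\eps(M)$ for the number it takes to leave at most $\eps n$ vertices uninformed. The vertex $v_0$ is arbitrary, but fixed before the graph is drawn.

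Let $\D$ specify, for each $n$, positive degrees $d_1,\dots,d_n$ with even sum $m$ and maximum $\Delta$, and let $n_i$ be the number of vertices of degree $i$. We call $\D$ \emph{sparse} if there are numbers $\lambda_i$ such that
\[
\frac{n_i}{n}\to\lambda_i\quad\text{for every }i,
\qquad\text{and}\qquad
\frac mn\to\sum_{i\ge1}i\lambda_i<\infty .
\]
Put $\delta:=\min\{i:\lambda_i>0\}$, so that $o(n)$ vertices may have degree below $\delta$. As in the proofs of \cite{MP}, the random multigraph $M=M(\D)$ is given by the configuration model (see Section~\ref{sec:model}).

\begin{theorem}[Main Result]\label{thm:main}
Let $\D$ be sparse with $\delta\ge3$, and let $c_\D:=1/\ln\bigl(2(1-1/\delta)\bigr)$.
\begin{enumerate}[(a)]
\item For all $\eps>0$ and $c>c_\D$, whp $T_\eps(M)\le c\ln n$.
\item If $\Delta$ is bounded, then there is a constant $C$ such that
\[
\Pr[T(M)>C\ln n]\le\Pr[M\text{ is disconnected}]+O(n^{-2}).
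\]
If in addition all degrees are at least $3$, then $\Pr[T(M)>C\ln n]$ is $O(1/n)$, and it is $o(1/n)$ when $\lambda_3=\lambda_4=0$.
\end{enumerate}
\end{theorem}

Part (a) contains the first statement of \cite[Theorem~1.1]{MP}. That statement also assumes $\Delta=o(\sqrt n)$, and its $\delta$ is the minimum degree, or $d-1$ if $\lambda_d=1$. This is never larger than our $\delta$, and $c_\D$ decreases with $\delta$.

The second statement of that theorem says that, for bounded $\Delta$, we have $T(M)=O(\ln n)$ with probability $1-o(1/n)$. In this generality it is false. If $\lambda_3+\lambda_4>0$, for instance if all degrees are $4$, then $M$ is disconnected with probability $\Omega(1/n)$ by Lemma~\ref{lem:small}(iii), and $T(M)=\infty$ on this event. Part (b) shows that disconnection is the only obstacle, and so it proves the statement for every $\D$ for which it is true.

The configuration model is not exactly uniform on multigraphs. A separate switching lemma, which plays no part in Theorem~\ref{thm:main}, carries the proof over to the uniform models.

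\begin{corollary}\label{cor:uniform}
If $\Delta=o(\sqrt n)$, then Theorem~\ref{thm:main} also holds for a uniformly random multigraph, and for a uniformly random simple graph, with degrees $\D$.
\end{corollary}

No second moment condition is required. In particular, the corollary covers simple power law graphs with $2<\beta<3$, $\delta\ge3$ and $\Delta=o(\sqrt n)$, a case left open in \cite{MP}.

The proof in \cite{MP} delays pushes, analyses an auxiliary tree process, and couples the two processes by assigning a substitute to each stub lost in a collision. It grows further trees for the first and the last phase. We follow the unmodified protocol and track one number, the number of edges it has used. Inequality~\eqref{eq:count} replaces the tree process and the coupling, and a waiting time bound replaces the other trees.

Several ingredients are borrowed. Revealing an edge when the rumor first uses it, and splitting the process into three phases, go back at least to \cite{FP,MP}. Searching from an uninformed vertex for a short path to the informed set is from \cite{MP}, and following the rumor along a path is from \cite{FPRU}. Summing error probabilities over rounds of exponential growth is standard; see for example \cite{DPR}. The count of small components is also standard, and \cite{FH,ARY} contain much more on connectivity. The use of switchings for such random graphs goes back to McKay \cite{McKay}, and estimates like Lemma~\ref{lem:switch} are well known for simple graphs; see for example \cite{ARY}.

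\section{Properties of the Degree Sequence and the Configuration Model}\label{sec:model}

From now on $\D$ is sparse, $\delta\ge3$, and $n$ is large. Then $(3-o(1))n\le m=O(n)$. For fixed $K$ we have
\begin{equation}\label{eq:tail}
h_K:=\frac1n\sum_{v:\,d_v>K}d_v=\frac mn-\sum_{i\le K}\frac{i\,n_i}{n}\;\longrightarrow\;\sum_{i>K}i\lambda_i ,
\end{equation}
and this limit tends to $0$ as $K\to\infty$.

The \emph{configuration model} \cite{BC,Bol} gives each vertex $v$ a set of $d_v$ \emph{stubs}, and takes a uniformly random perfect matching of all stubs as the edge set. A vertex pushes by picking one of its stubs uniformly at random. To \emph{expose} a stub is to reveal its partner, and hence one edge. A stub is \emph{free} if it is not on an exposed edge. Given the exposed edges, the partner of a free stub $x$ is uniform among the other free stubs. We never expose more than $n/4$ edges, so there are between $n$ and $m$ candidates. Thus every set $A$ of free stubs with $x\notin A$ satisfies
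\begin{equation}\label{eq:partner}
\frac{|A|}{m}\le\Pr[\text{the partner of $x$ lies in }A]\le\frac{|A|}{n}.
\end{equation}
A \emph{search} from a vertex $w$ repeatedly exposes a free stub at a vertex reached so far, beginning with $w$.

\begin{lemma}\label{lem:small}
Call a vertex \emph{stranded} if its component has fewer than $k$ edges.
\begin{enumerate}[(i)]
\item If $k$ is fixed, then each vertex is stranded with probability $o(1)$, uniformly over the vertices.
\item If $k=O(\log n)$ and all degrees are at least $3$, then the probability that some vertex is stranded is $O(n_4/n^2+n_3^2/n^3)+o(1/n)$.
\item If $\lambda_3+\lambda_4>0$, then $M$ is disconnected with probability $\Omega(1/n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A search from a stranded vertex runs out of free stubs within $k$ steps. In its last step, the partner is at a vertex of degree $1$, or is the only other free stub at the reached vertices. By \eqref{eq:partner}, this happens within $k$ steps with probability at most $k(n_1+1)/n=o(1)$.

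(ii) By \eqref{eq:partner}, a given set of $s$ vertices with $2r<2k$ stubs forms a component with probability at most $(2r/n)^r$. Put $q:=r-s$. As $2r\ge3s$, we have $q\ge1$, $s\le2q$ and $r\le3q$. The expected number of components with given $s$ and $q$ is therefore at most $n^s(2r/n)^r\le(8k^3/n)^q$, and those with $q\ge2$ contribute $\sum_{q\ge2}2q(8k^3/n)^q=o(1/n)$. A component with $q=1$ consists of one vertex of degree $4$ or two of degree $3$. These contribute at most $n_4(4/n)^2+n_3^2(6/n)^3$.

(iii) This part serves only as the counterexample mentioned above. If $\lambda_4>0$, then each of $\Theta(n)$ vertices of degree $4$ carries two loops with probability $\Theta(n^{-2})$, and any two do so with probability $O(n^{-4})$. If $\lambda_3>0$, then each of $\Theta(n^2)$ pairs of vertices of degree $3$ forms a component with probability $\Theta(n^{-3})$, and any two pairs do so with probability $O(n^{-6})$. In both cases Bonferroni's inequality gives the claim.
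\end{proof}

\section{Tools}

The only result we quote is the Chernoff--Hoeffding bound; see \cite[Chapter~1]{DP}.

\begin{theorem}\label{thm:chernoff}
Let $X$ be the sum of indicator variables $X_1,\dots,X_N$.
\begin{enumerate}[(i)]
\item If they are independent, then $\Pr[X\le\mathbb EX-t]\le e^{-2t^2/N}$ for all $t>0$.
\item If $\Pr[X_i=1\mid X_1,\dots,X_{i-1}]\ge p$ for all $i$, then $\Pr[X\le Np/2]\le e^{-Np/8}$.
\end{enumerate}
\end{theorem}

We use (ii) only as the following \emph{waiting time bound}. If each of $2kK$ rounds succeeds with probability at least $1/K$ given the past, then the probability that fewer than $k$ rounds succeed is at most $e^{-k/4}$.

\section{Proof of the Main Results}

We expose the multigraph while the protocol runs. In each round, all informed vertices first pick their stubs. We then go through the picked stubs one by one and expose those that are still free. Let $H$ be the multigraph formed by $v_0$ and the exposed edges. It is always connected, and at the end of a round its vertices are exactly the informed ones. Let $E_t$ be its number of edges after round $t$. At that time at most $E_t+1$ vertices are informed, so $E_{t+1}\le2E_t+1$.

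Fix $0<\eta\le1/10$ and put
\[
\rho:=\frac{2-2/\delta-2\eta}{1+\eta}\in(1,2),
\qquad \gamma:=4^{-1/\eta},
\qquad \alpha:=\frac{\gamma}{12K_0},
\]
where $K_0$ is a positive integer with $\sum_{i>K_0}i\lambda_i<\gamma/4$. The lemmas below have two further integer parameters, which may depend on $n$:
\[
1\le k\le\sqrt n\qquad\text{and}\qquad K\ge\min\{\Delta,2k\}.
\]
All constants in the lemmas depend only on $\D$ and $\eta$. The word \emph{stranded} refers to this $k$. Let $t_1$ and $t_2$ be the first rounds with $E_t\ge k$ and $E_t\ge\alpha n$, respectively ($\infty$ if there is none).

In the first phase we simply wait until $k$ edges have been used.

\begin{lemma}\label{lem:one}
$\Pr[t_1>2kK\text{ and $v_0$ is not stranded}]\le e^{-k/4}$.
\end{lemma}

In the second phase, $E_t$ grows by a factor of at least $\rho$ per round. Call the state after a round \emph{ripe} if at most $3\alpha n$ edges are exposed and the informed vertices have at least $\alpha n/2$ free stubs.

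\begin{lemma}\label{lem:two}
With probability $1-O(e^{-\eta^2k})$ the following holds. If $t_1<\infty$, then $t_2\le t_1+\log_\rho n$ and the state after round $t_2$ is ripe.
\end{lemma}

In the third phase we consider one target vertex at a time.

\begin{lemma}\label{lem:three}
There is a constant $a>0$ such that, given any history of the first $t$ rounds that ends in a ripe state, every vertex $w$ satisfies
\[
\Pr[\text{$w$ is not stranded and is uninformed after round $t+2kK$}]\le kh_K+e^{-ak}+e^{-k/4}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\xi:=\min\{\eta^2,a\}$. The three lemmas show that, for every vertex $w$,
\begin{equation}\label{eq:key}
\Pr\left[\begin{array}{c}\text{neither $v_0$ nor $w$ is stranded, and $w$ is not}\\ \text{informed within $\log_\rho n+4kK$ rounds}\end{array}\right]\le kh_K+O(e^{-\xi k}).
\end{equation}

(a) Choose $\eta$ so small that $1/\ln\rho<c$, and fix $k$ and $K\ge2k$. Then $\log_\rho n+4kK\le c\ln n$ for large $n$. By \eqref{eq:key} and Lemma~\ref{lem:small}(i), the expected fraction of vertices not informed within $c\ln n$ rounds is at most $kh_K+O(e^{-\xi k})+o(1)$. Markov's inequality and \eqref{eq:tail} give
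\[
\limsup_{n\to\infty}\Pr[T_\eps(M)>c\ln n]\le\frac1\eps\Bigl(k\sum_{i>K}i\lambda_i+O(e^{-\xi k})\Bigr).
\]
Now let $K\to\infty$, and then $k\to\infty$.

(b) Take $\eta=1/10$, $K=\Delta$ and $k=\lceil3\xi^{-1}\ln n\rceil$. Then $h_K=0$, and $\log_\rho n+4kK\le C\ln n$ for a constant $C$. Summing \eqref{eq:key} over $w$ yields
\[
\Pr[T(M)>C\ln n]\le\Pr[\text{some vertex is stranded}]+O(n^{-2}).
\]
Since $m/2\ge k$, a stranded vertex exists only if $M$ is disconnected. This proves the first claim, and Lemma~\ref{lem:small}(ii) gives the second.
\end{proof}

\subsection{Phase 1}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Call a round \emph{idle} if, at its start, $H$ has at least $k$ edges or no informed vertex has a free stub. Say that a round succeeds if it is idle or exposes an edge. At the start of a round that is not idle, some informed vertex has a free stub and fewer than $2k$ stubs that are not free. It picks a free stub with probability at least $\max\{1/\Delta,1/(2k)\}\ge1/K$. So every round succeeds with conditional probability at least $1/K$.

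If no informed vertex has a free stub, then $H$ is the whole component of $v_0$. Hence, if $v_0$ is not stranded and $t_1>2kK$, none of the first $2kK$ rounds is idle, and fewer than $k$ of them succeed. The waiting time bound completes the proof.
\end{proof}

\subsection{Phase 2}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Call an exposure \emph{good} if it adds a new vertex of degree at least $\delta$ to $H$, and \emph{bad} otherwise.

\emph{Few exposures are bad.} Before the $j$-th exposure, where $j\le3\alpha n$, the multigraph $H$ has at most $3\alpha n$ vertices. If this exposure is bad, then the partner is at a vertex of degree less than $\delta$, at a vertex of degree more than $K_0$, or at a vertex of $H$ of degree at most $K_0$. These three kinds of vertices have at most $o(n)$, $\gamma n/4$ and $3\alpha nK_0=\gamma n/4$ stubs. By \eqref{eq:partner}, the exposure is bad with conditional probability at most $\gamma/2+o(1)\le\gamma$. A union bound over subsets shows that more than $\eta j$ of the first $j$ exposures are bad with probability at most $2^j\gamma^{\eta j}=2^{-j}$. So the event
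\[
\mathcal G:=\{\text{for all $k\le j\le3\alpha n$, at most $\eta j$ of the first $j$ exposures are bad}\}
\]
fails with probability at most $2^{1-k}$.

\emph{One round.} Let $t_1\le t<t_2$, and write $E:=E_t$ and $E':=E_{t+1}$, so that $k\le E\le E'\le3\alpha n$. After round $t$, let $x_u$ be the number of stubs at the vertex $u$ that are not free; thus $\sum_ux_u=2E$. Let $F$ be the number of informed vertices that pick a free stub at the start of round $t+1$. Given the first $t$ rounds, $F$ is a sum of at most $E+1\le2E$ independent indicators. Call round $t+1$ \emph{slow} if $F\le\mu-\eta E$, where $\mu$ is the conditional mean of $F$. By Theorem~\ref{thm:chernoff}(i), this has conditional probability at most $e^{-\eta^2E}$.

On $\mathcal G$, at least $(1-\eta)E$ informed vertices have degree at least $\delta$, and therefore
\begin{equation}\label{eq:count}
\mu=\sum_{u\text{ informed}}\Bigl(1-\frac{x_u}{d_u}\Bigr)
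\ge\sum_{\substack{u\text{ informed}\\ d_u\ge\delta}}\Bigl(1-\frac{x_u}{\delta}\Bigr)
\ge(1-\eta)E-\frac{2E}{\delta}.
\end{equation}
Each of the $F$ picked free stubs is either exposed when its turn comes, or has become the partner in a bad exposure earlier in the round. On $\mathcal G$ this gives $E'\ge E+F-\eta E'$. If moreover the round is not slow, then $(1+\eta)E'\ge(2-2/\delta-2\eta)E$ by \eqref{eq:count}. In other words, $E'\ge\rho E$.

\emph{All rounds.} Suppose that $\mathcal G$ holds and that the first slow round of the phase is round $t_1+i+1$. Each earlier round of the phase has increased $E_t$, so $E_{t_1+i}\ge k+i$. Hence the probability that $\mathcal G$ fails or some round of the phase is slow is at most
\[
2^{1-k}+\sum_{i\ge0}e^{-\eta^2(k+i)}=O(e^{-\eta^2k}).
\]
Outside this event, $E_{t+1}\ge\rho E_t$ whenever $t_1\le t<t_2$. Since $\alpha n\le n/\rho$, we get $t_2\le t_1+\log_\rho n$ if $t_1<\infty$. Finally, $\alpha n\le E_{t_2}\le3\alpha n$, so on $\mathcal G$ the informed vertices have at least $\delta(1-\eta)E_{t_2}-2E_{t_2}\ge\alpha n/2$ free stubs after round $t_2$.
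\end{proof}

\subsection{Phase 3}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
Choose $a>0$ such that $\alpha n/(2m)\ge2a$ for all large $n$. Let $I$ be the set of vertices informed after round $t$. We may assume that $w\notin I$. All stubs outside $I$ are free. Before running further rounds, perform a search from $w$, and stop it when it reaches $I$, has made $k$ steps, or runs out of free stubs. If it runs out of free stubs in fewer than $k$ steps without reaching $I$, then $w$ is stranded.

Until the search reaches $I$, it leaves the free stubs of $I$ untouched. By \eqref{eq:partner}, each step therefore reaches $I$ with conditional probability at least $a$, and the probability of $k$ steps that all miss $I$ is at most $e^{-ak}$. Again by \eqref{eq:partner}, the probability that some step leads to a vertex of degree more than $K$ is at most $kh_K$.

If none of these three things happens, then the search has found a path from $I$ to $w$ with at most $k$ edges, on which all vertices except possibly $w$ have degree at most $K$. The picks made after round $t$ are independent of the matching. So in every round until $w$ is informed, the last informed vertex on the path pushes to its successor with probability at least $1/K$. By the waiting time bound, $w$ is still uninformed after $2kK$ rounds with probability at most $e^{-k/4}$.
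\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Uniform Multigraphs and Simple Graphs}

If a matching $\pi$ of the stubs has $\ell_v$ loops at $v$ and $m_{uv}$ edges between $u$ and $v$, put $\wt(\pi):=\prod_v2^{\ell_v}\ell_v!\prod_{u<v}m_{uv}!$. Exactly $\prod_vd_v!/\wt(\pi)$ matchings give the same multigraph as $\pi$. We thus obtain a uniform multigraph by drawing $\pi$ with probability proportional to $\wt(\pi)$, and a uniform simple graph by drawing it uniformly among the matchings of weight $1$.

\begin{lemma}\label{lem:switch}
Let $\Delta=o(\sqrt n)$. In both models, given at most $n/4$ exposed edges, the partner of a free stub $x$ is within total variation distance $O(\Delta^2/n)$ of a uniformly random free stub other than $x$.
\end{lemma}

\begin{proof}
All matchings below contain the exposed edges. Let $y$ be the partner of $x$ in $\pi$. Independently of $\pi$, let $y'$ be a uniformly random free stub other than $x$, and let $z$ be its partner. If $y'\ne y$, then replacing $xy,y'z$ by $xy',yz$ gives a matching $\pi'$, and $(\pi,y')\mapsto(\pi',y)$ is an involution.

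Call an edge \emph{simple} if it is not a loop and has no parallel edge. Call $(\pi,y')$ \emph{clean} if $y'\ne y$, the two removed edges are simple in $\pi$, and the two new edges are simple in $\pi'$. On clean pairs the involution preserves probabilities and exchanges $y$ with $y'$. So it suffices to show that the pair is clean with probability $1-O(\Delta^2/n)$.

Call $y'$ \emph{far} if no end of $y'z$ is equal or adjacent to an end of $xy$. Only $O(\Delta^2)$ stubs are not far. If $y'$ is far and both removed edges are simple, then the pair is clean. This settles the case of simple graphs. For multigraphs, it remains to show that any given free stub, which we may take to be $x$, lies on a non-simple edge with probability $O(\Delta^2/n)$.

Let $x$ be at $u$ and $y$ at $v$, and let $a_x$ be the number of stubs at $u$ whose partner is at $v$. Define $a_{y'}$ likewise. The edge $xy$ is simple if and only if $a_x=1$, and deleting it divides the weight by $a_x$. Inserting edges never lowers the weight. So $\wt(\pi)/a_{y'}\le a_x\wt(\pi')$ when $y'$ is far. We sum this over all pairs $(\pi,y')$ with $a_x\ge2$ and $y'$ far.

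On the left, fix $\pi$. At least $n/2-O(\Delta^2)\ge n/3$ vertices have only stubs that are free and far. The values $1/a_{y'}$ at any vertex add up to at least $1$. So $\pi$ contributes at least $\wt(\pi)n/3$.

On the right, fix $\pi'$; the pair is then determined by $y$. The stubs $y$ at $u$ contribute at most $\Delta^2$ to the sum of the $a_x$. If $y$ is at $v\ne u$, then $\pi'$ has $b_v=a_x-1\ge1$ edges between $u$ and $v$, so these stubs contribute at most $\sum_v2b_vd_v\le2\Delta^2$. Thus $\pi'$ contributes at most $3\Delta^2\wt(\pi')$, and we conclude that $\Pr[a_x\ge2]\le9\Delta^2/n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
The proof of Theorem~\ref{thm:main} uses the law of the matching only through \eqref{eq:partner}, which now holds up to an additive error $\theta=O(\Delta^2/n)=o(1)$. This error is absorbed by the $o(1)$ in Lemma~\ref{lem:small}(i), and by the factor $2$ left to spare in the bounds $\gamma$ and $a$ of Phases 2 and 3. For (a), the term $kh_K$ grows by $k\theta=o(1)$. For (b) it remains $0$, as no degree exceeds $K=\Delta$. Also $\theta=O(1/n)$ in (b), so in Lemma~\ref{lem:small}(ii) the bound $2r/n$ changes only by a constant factor, which does not affect the conclusion.
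\end{proof}

\end{document}
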